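\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ah}{\widehat{\alpha}}
\newcommand{\rh}{\widehat{\rho}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:main}}
\newtheorem*{MainB}{Theorem~\ref{thm:typical}}
\newtheorem*{MainC}{Theorem~\ref{thm:sparse}}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Asymptotic resurgence of facet ideals of matroids]{Asymptotic resurgence of facet ideals of matroids: a sharp threshold and the typical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DiPasquale, Fouli, and Kumar expressed the asymptotic resurgence of the facet ideal of a matroid as a maximum over its contractions. For a matroid of rank $k$ on $n\ge 2k$ elements whose dual is paving, they deduced that the lower bound of Guardo, Harbourne, and Van Tuyl is attained. We remove the paving hypothesis. If all hyperplanes have at most $k-1+s$ elements, then only contractions of rank at least $\min\{k,\lfloor (n-k)/s\rfloor\}$ are needed, so the bound is attained when $n\ge (s+1)k$. This threshold is exact for all $s\ge1$ and $k\ge s^2+2$.

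The same authors conjectured that almost every matroid attains the bound. For labeled matroids we prove this up to an additive error $O(n^{-1/2})$, and show that both sides lie between $n/4-1$ and $n/4$. For almost every sparse paving matroid we prove exact equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous radical ideal in a polynomial ring over a field. To measure which symbolic powers $I^{(p)}$ lie in which ordinary powers $I^r$, Bocci and Harbourne~\cite{BH} introduced the resurgence of $I$. Guardo, Harbourne, and Van Tuyl~\cite{GHV} then defined the \emph{asymptotic resurgence}
\[
\rh(I)=\sup\{p/r~:~I^{(pt)}\not\subseteq I^{rt}\text{ for all }t\gg0\}.
\]
Write $\alpha(I)$ for the least degree of a nonzero form in $I$, and $\ah(I)=\lim_{p}\alpha(I^{(p)})/p$ for the \emph{Waldschmidt constant}. By~\cite[Theorem~1.2]{GHV},
\[
\alpha(I)/\ah(I)\le\rh(I).
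\]
Following~\cite{DFK}, we call this \emph{the GHV lower bound}.

Let $M$ be a matroid of rank $k$ on $n$ elements. Its \emph{facet ideal} $I(M)$ is generated by the squarefree monomials supported on its bases, so $\alpha(I(M))=k$. DiPasquale, Fouli, and Kumar~\cite[Theorem~3.9]{DFK} proved that $\rh(I(M))$ is the largest of the GHV lower bounds of the contractions of $M$, and they asked when $M$ itself gives the maximum~\cite[Question~4.1]{DFK}. They showed that it does if $M^*$ is paving and $n\ge2k$~\cite[Theorem~5.14]{DFK}. Other known cases include perfect matroid designs~\cite{DFK} and matroids of Hamiltonian graphs~\cite{DFK2}.

Our first result refines their formula and extends their theorem on paving duals to all matroids. The \emph{Singleton defect} $s(M)$, a term taken from coding theory, is the least $s$ such that every hyperplane of $M$ has at most $k-1+s$ elements. Thus $s(M)\le1$ exactly when $M^*$ is paving.

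\begin{MainA}
Let $M$ have rank $k$ on $n$ elements, and let $s\ge\max\{1,s(M)\}$ be an integer. Then $\rh(I(M))$ is the maximum of $(k-|U|)/\ah(I(M/U))$ over the independent sets $U$ with $|U|<k$ and $k-|U|\ge\min\{k,\lfloor (n-k)/s\rfloor\}$. In particular,
\[
\rh(I(M))=\frac{k}{\ah(I(M))}\qquad\text{whenever } n\ge(s+1)k.
\]
\end{MainA}

This is sharp. If $k\ge s^2+2$, then for \emph{every} $n$ with $k+s\le n<(s+1)k$, equality fails for some matroid of defect $s$. For arbitrary $k\ge3$, the threshold cannot be lowered by more than $s$. Both statements are proved in Theorem~\ref{thm:sharp}.

In~\cite[Conjecture~5.16]{DFK} it is conjectured that asymptotically almost every matroid attains the GHV lower bound. We prove this up to an error that tends to zero, while both sides grow linearly. Here matroids are counted as labeled objects on $[n]=\{1,\dots,n\}$.

\begin{MainB}
There is a constant $C$ such that asymptotically almost every matroid $M$ on $[n]$ satisfies
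\[
\frac n4-1<\frac{\alpha(I(M))}{\ah(I(M))}\le\rh(I(M))\le\frac n4
\qquad\text{and}\qquad
\rh(I(M))-\frac{\alpha(I(M))}{\ah(I(M))}\le\frac{C}{\sqrt n}.
\]
\end{MainB}

We do not prove the exact conjecture. In~\cite[Proposition~5.17]{DFK} it is derived from three assumptions: the paving conjecture of Mayhew, Newman, Welsh, and Whittle~\cite[Conjecture~1.6]{MNWW}, their conjecture on the typical rank, and the existence of the limiting proportion. We remove the last two.

\begin{MainC}
Asymptotically almost every sparse paving matroid $M$ on $n$ elements, labeled or unlabeled, satisfies
\[
\rh(I(M))=\frac{k}{\ah(I(M))}=\frac{k(n-k)}{n},
\]
where $k$ is its rank. Hence \cite[Conjecture~5.16]{DFK} holds if asymptotically almost every matroid is paving.
\end{MainC}

Section~\ref{sec:defect} proves the first theorem. Section~\ref{sec:nonbases} supplies the counting arguments for the other two, which are proved in Section~\ref{sec:typical}. Section~\ref{sec:remarks} has some final remarks, and Appendix~\ref{app:sharp} contains the examples showing sharpness.

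\section{Background}

Our reference for matroids is~\cite{Oxley}. We assume $0<k<n$. A \emph{cocircuit} is the complement of a hyperplane, and the cocircuits of $M/U$ are the cocircuits of $M$ disjoint from $U$. We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$.

\subsection{Waldschmidt constants and contractions}
Let $E$ be the ground set of $M$. For $a\in\mathbb{R}^E_{\ge0}$ and $X\subseteq E$, the \emph{weight} of $X$ is $a(X)=\sum_{i\in X}a_i$. Call $a$ \emph{feasible} if every cocircuit has weight at least $1$. Equivalently, every hyperplane has weight at most $a(E)-1$.

\begin{Theorem}[{\cite[Corollary~6.3]{CEHH}, \cite[Corollary~2.7]{DFK}}]
The Waldschmidt constant $\ah(I(M))$ is the minimum of $a(E)$ over all feasible $a$.
\end{Theorem}

We call a minimizer \emph{optimal}. Taking $a$ constant gives, as in~\cite[Proposition~4.1]{DFK2},
\begin{equation}\label{eq:const}
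\ah(I(M))\le\frac{n}{n-k+1-s(M)}.
\end{equation}

\begin{Theorem}[{\cite[Theorem~3.9]{DFK}}]\label{thm:DFK}
The asymptotic resurgence $\rh(I(M))$ is the maximum of
\[
\varphi(U):=\frac{k-|U|}{\ah(I(M/U))}
\]
over all independent sets $U$ with $|U|<k$.
\end{Theorem}

\subsection{The Johnson graph and typical matroids}
The Johnson graph $J$ has the $k$-subsets of $[n]$ as vertices, with $X$ and $Y$ \emph{adjacent} if $|X\setminus Y|=1$. A family of $k$-sets is \emph{stable} if no two of its members are adjacent. Coloring each set by the sum of its elements modulo $n$, as Graham and Sloane did~\cite{GS}, shows that every family $R$ has a stable subfamily of size at least $|R|/n$.

A \emph{non-basis} is a dependent $k$-set. A matroid is sparse paving exactly when its non-bases form a stable family, and every stable family occurs in this way. We use the following results of Pendavingh and van der Pol.

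\begin{Lemma}[{\cite[Lemma~1.2]{PP18}}]\label{lem:components}
A family of $k$-sets is the family of non-bases of a rank $k$ matroid on $[n]$ if and only if each of its connected components in $J$ is.
\end{Lemma}

\begin{Theorem}[{\cite{PP18}, \cite[Theorem~16]{PP15}}]\label{thm:PP}
There is $c_0>0$ such that asymptotically almost every matroid on $[n]$ has no circuit with fewer than $c_0\ln n$ elements. For each $\beta>\sqrt{(\ln2)/2}$, in particular for $\beta=0.6$, asymptotically almost every matroid on $[n]$ has rank within $\beta\sqrt n$ of $n/2$.
\end{Theorem}

\section{Asymptotic resurgence via the Singleton defect}\label{sec:defect}

In this section we bound the drop in the Waldschmidt constant caused by a single contraction. The proof extends an optimal vector of $M/e$ to $M$. When $M/e$ is uniform and $M^*$ is paving, such an extension appears in~\cite[Lemma~5.13]{DFK}.

\begin{Lemma}\label{lem:step}
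Let $M$ have rank $k\ge2$ on $n$ elements, and let $e$ be an element that is not a loop. Then
\[
\ah(I(M/e))\ge\Bigl(1-\frac{s(M)+1}{n}\Bigr)\ah(I(M)).
\]
\end{Lemma}

\begin{proof}
Put $s=s(M)$, $h=k-1+s$, $A=\ah(I(M))$, and $A'=\ah(I(M/e))$. We first show that
\begin{equation}\label{eq:step}
A'-1\ge\frac{k-2}{h}(A-1).
\end{equation}
This is clear for $k=2$. For $k\ge3$, let $a$ be optimal for $M/e$, and put $T=h(A'-1)/(k-2)$. Extend $a$ by $a_e=T-(A'-1)\ge0$, so that $a(E)=T+1$.

Let $H$ be a hyperplane of $M$. If $e\in H$, then $H-e$ is a hyperplane of $M/e$, so $a(H)\le A'-1+a_e=T$. If $e\notin H$, then every $(k-2)$-subset of $H$ lies in a hyperplane of $M/e$ and has weight at most $A'-1$. Averaging over these subsets gives $a(H)\le|H|(A'-1)/(k-2)\le T$. Thus $a$ is feasible for $M$, and $A\le T+1$. This is~\eqref{eq:step}.

By~\eqref{eq:const} we have $(A-1)/h\le A/n$. Since $k-2=h-(s+1)$, it follows that
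\[
A'\ge A-(s+1)\frac{A-1}{h}\ge A-(s+1)\frac An.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:main}
Let $M$ have rank $k$ on $n$ elements, and let $s\ge\max\{1,s(M)\}$ be an integer. Then $\rh(I(M))$ is the maximum of $\varphi(U)$ over the independent sets $U$ with $|U|<k$ and $k-|U|\ge\min\{k,\lfloor (n-k)/s\rfloor\}$. In particular, $\rh(I(M))=k/\ah(I(M))$ whenever $n\ge(s+1)k$.
\end{Theorem}

\begin{proof}
Choose $U$ of least size attaining the maximum in Theorem~\ref{thm:DFK}. If $U=\emptyset$, we are done. Otherwise take $e\in U$ and put $N=M/(U-e)$. This matroid has rank $r=k-|U|+1\ge2$ on $r+n-k$ elements. Also $s(N)\le s$, because adding $U-e$ to a hyperplane of $N$ gives a hyperplane of $M$.

If $sr\le n-k$, then Lemma~\ref{lem:step} gives $\ah(I(N/e))\ge(1-1/r)\ah(I(N))$. This says $\varphi(U)\le\varphi(U-e)$, contrary to the choice of $U$. Hence $r>(n-k)/s$, and so $k-|U|\ge\lfloor(n-k)/s\rfloor$.
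\end{proof}

\begin{Corollary}
Suppose that $n\ge(s(M)+1)k$ and that all elements lie in equally many cocircuits of minimum size. Then $\rh(I(M))=k(n-k+1-s(M))/n$.
\end{Corollary}

\begin{proof}
Summing the constraints of the smallest cocircuits, as in~\cite[Lemma~6.1]{DFK}, gives equality in~\eqref{eq:const}. If $s(M)\ge1$, apply Theorem~\ref{thm:main}. If $s(M)=0$, then $M$ is uniform and the formula is~\cite[Proposition~4.2]{DFK}.
\end{proof}

\begin{Example}
Let $M$ be the matroid of $n$ distinct points that span $\mathbb{P}^{k-1}$ and lie on an irreducible curve of degree $\delta\ge k$. B\'ezout's theorem gives $s(M)\le\delta-k+1$. So $I(M)$ attains the GHV lower bound once $n\ge(\delta-k+2)k$, however the points are placed on the curve.
\end{Example}

\section{Non-bases of a typical matroid}\label{sec:nonbases}

In this section we show that the non-bases of a typical matroid are well spread and that its hyperplanes are small (Corollary~\ref{cor:typical}). The method is a Peierls-type argument: we replace a component of non-bases by a random stable family, and show that little information is lost. The heuristic that stable families should outnumber large components is explained in~\cite[Section~1.2]{PP18}. Encodings of non-bases by a few flats are used in~\cite{BPP}.

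Fix $c_0>0$. Throughout this section $n$ is large, $2n/5\le k\le3n/5$, and $m=\lceil c_0\ln n\rceil$. Implied constants depend only on $c_0$. Let $\cG$ be one of the following classes of rank $k$ matroids on $[n]$:
\begin{itemize}
\item those whose circuits and cocircuits all have at least $m$ elements;
\item the sparse paving matroids, which form a subclass of the first.
\end{itemize}

By Lemma~\ref{lem:components}, we may delete a component from the family of non-bases, or add a new non-basis adjacent to no other. Both operations preserve $\cG$. Indeed, the first only adds bases, and the second creates no circuit of size less than $k$ and no cocircuit of size less than $n-k$.

\begin{Proposition}\label{prop:replace}
Fix a $k$-set $X_0$. For each $M\in\cG$ having $X_0$ as a non-basis, let $Q$ be the component of its non-bases containing $X_0$. There are probability distributions $\pi(M,\cdot)$, supported on matroids obtained by replacing $Q$ with a stable subfamily of $Q$, such that for every $M'\in\cG$,
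\[
\sum_M\pi(M,M')\le n^{80}.
\]
The part of this sum over those $M$ for which $Q$ contains all $k$-subsets of some $(k+2)$-set is at most $n^{-cn}$, for a constant $c>0$.
\end{Proposition}

The proof occupies the next four subsections.

\subsection{The graph of circuits and hyperplanes}
A \emph{node} of $M$ is a circuit with at most $k$ elements or a hyperplane with at least $k$ elements. A circuit-hyperplane counts as two nodes. A circuit \emph{covers} the $k$-sets containing it, and a hyperplane \emph{covers} its $k$-subsets. The \emph{excess} of a node $v$ is $q(v)=\bigl||v|-k\bigr|$. The sets covered by $v$ form a connected subgraph of $J$ of diameter at most $q(v)$.

Every non-basis is covered by a circuit and by a hyperplane. A $k$-set of rank $k-1$ is covered by exactly one of each, and we regard it as an \emph{edge} joining these two nodes. This defines a bipartite multigraph. We use the word \emph{neighbor} for this multigraph, and reserve \emph{adjacent} and \emph{distance} for $J$. Complementation identifies the multigraphs of $M$ and $M^*$, so statements about nodes need only be proved for hyperplanes.

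A circuit $C$ and a hyperplane $H$ are neighbors exactly when $C\subseteq H$: to obtain an edge, extend $C-a$ to a basis of $H$ and add $a\in C$. If $X$ and $Y$ are adjacent non-bases, submodularity shows that $X\cap Y$ is dependent or $X\cup Y$ is not spanning, so one node covers both. It follows that $Q$ consists of the sets covered by the nodes of one component $\Gamma$ of the multigraph. From now on, nodes are nodes of $\Gamma$. Their degrees sum to at most $2|Q|$.

Call a node \emph{extreme} if it is a circuit of size at most $n/10$ or a hyperplane of size at least $9n/10$. Call $v$ \emph{heavy} if $\deg v\ge(q(v)+1)\,n\ln^2n$.

\begin{Lemma}\label{lem:degree}
The following hold.
\begin{enumerate}
\item[(a)] Extreme nodes are heavy.
\item[(b)] Suppose $q(v)\ge1$ and $v$ has a non-extreme neighbor. Then $\deg v\ge n/10$. If moreover $v$ is not heavy, then $q(v)\le3$.
\item[(c)] If a hyperplane $H$ is not heavy and $q(H)\ge2$, then every $(k+1)$-set spanning $H$ contains an extreme circuit.
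\end{enumerate}
\end{Lemma}

\begin{proof}
Let $H$ be a hyperplane of excess $q\ge1$ containing a circuit of size $g$. The edges at $H$ arise by deleting $q$ elements, one at a time, without lowering the rank. A set of nullity $\nu$ that contains a circuit $C$ has at least $|C|+\nu-1$ elements lying in its circuits. Hence
\[
\deg H\ge\frac{(g+q)(m+q-1)\cdots(m+1)}{q!}=\frac{g+q}{q}\binom{m+q-1}{q-1}\ge\binom{m+q}{q}.
\]
If $H$ is extreme, then $q\ge3n/10$ and $\deg H\ge q^3/6$. This proves (a).

If $g>n/10$, then $\deg H\ge n/10$. The quantity $\binom{m+q-1}{q-1}/(q(q+1))$ is nondecreasing in $q$, so for $q\ge4$ we get $\deg H\ge(q+1)nm^3/1200$. This proves (b).

For (c), suppose that a $(k+1)$-set $B$ spans $H$ and contains no extreme circuit. Then $q\le3$ by (b), and $M|B$ has at least $n^2/200$ bases. Adding a fixed element of $H\setminus B$ to these bases gives distinct edges at $H$, so $H$ is heavy.
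\end{proof}

We sort the nodes that are not heavy into three kinds.
\begin{itemize}
\item A \emph{leaf} has excess $0$, and therefore degree $1$.
\item A \emph{hard} node has excess $1$ and no extreme neighbor.
\item The remaining ones are \emph{soft}.
\end{itemize}
By Lemma~\ref{lem:degree}(c), every $(k+1)$-set spanning a soft hyperplane contains an extreme circuit. A hard node is \emph{rich} if at least $n/20$ of its neighbors are leaves. Let $\gamma$ be the number of rich nodes.

\subsection{A short list of nodes}

\begin{Lemma}\label{lem:list}
There is a set of nodes, called the \emph{listed} nodes, with the following properties.
\begin{enumerate}
\item[(L1)] All heavy nodes are listed, and some listed node covers $X_0$. No leaf is listed unless $\Gamma$ is a single edge.
\item[(L2)] Let $X\in Q$ have rank at most $k-2$. If $X$ contains no extreme circuit, it lies in a listed hyperplane. If $X$ lies in no extreme hyperplane, it contains a listed circuit.
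\item[(L3)] Every hard node that is not rich has two listed neighbors.
\item[(L4)] If a soft node has at least $m/3$ rich neighbors, then one of them has a listed neighbor.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:cost}
\kappa:=\sum_{v\text{ listed}}(q(v)+1)\le4+O\Bigl(\frac{|Q|}{n\ln^2n}+\frac{\gamma}{\ln n}\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
The heavy nodes contribute at most $2|Q|/(n\ln^2n)$ to $\kappa$. If none of them covers $X_0$, then every node covering $X_0$ has excess at most $3$, by Lemma~\ref{lem:degree}. In that case list one of these nodes, avoiding a leaf if possible. This gives (L1).

Let $\cU$ be the set of hard or soft nodes that have a non-extreme neighbor. By Lemma~\ref{lem:degree}(b), $|\cU|\le20|Q|/n$, and its members have excess at most $3$.

Suppose that $X\in Q$ has rank at most $k-2$, contains no extreme circuit, and lies in no heavy hyperplane. The hyperplanes containing $X$ then belong to $\cU$. Their union is $[n]$, so there are at least $(n-k)/3$ of them. There are at most $n^3|\cU|$ such sets $X$. The dual case is the same.

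Next let $H$ be a hard hyperplane that is not rich and has at most one heavy neighbor. Choose a neighbor $C$, taking the heavy one if it exists. The edges $H-a$ with $a\in C$ number more than $n/10$, and none ends at $C$. Fewer than $n/20$ end at leaves, and the rest end in $\cU$. A circuit in $\cU$ lies in at most four $k$-subsets of $H$. So $H$ has at least $n/80$ neighbors in $\cU$.

Thus (L2) and (L3) hold once we list two members from each of at most $3n^3|\cU|$ subsets of $\cU$, each of size at least $n/80$. List each member of $\cU$ independently with probability $n^{-1/2}$. Then add two members from each subset that was hit fewer than twice. The expected number of nodes used is at most
\[
|\cU|\bigl(n^{-1/2}+6n^3e^{-\Omega(\sqrt n)}\bigr)=O(|Q|/n^{3/2}),
\]
so some outcome uses no more than this.

Finally, as long as some soft node violates (L4), list it. The nodes so added lie in $\cU$ and have disjoint sets of rich neighbors. Hence there are at most $3\gamma/m$ of them.
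\end{proof}

We fix one such list for each $M$.

\subsection{The random stable family}
We \emph{mark} some edges, and call a node marked if it is an end of a marked edge.
\begin{enumerate}
\item[(1)] Each rich node marks a uniformly random edge joining it to a leaf.
\item[(2)] Suppose some unmarked soft node has two edges that are adjacent in $J$, and whose other ends are unmarked soft nodes or unmarked leaves. Take the first such pair in a fixed order, and mark one of the two by a fair coin toss. Repeat as long as possible.
\item[(3)] Let $\mu$ be the set of marked edges. Let $Q'$ consist of the members of $Q$ that are neither in $\mu$ nor adjacent to a member of $\mu$. Choose a uniformly random stable subfamily $W'\subseteq Q'$.
\end{enumerate}
The marked edges form a matching in $\Gamma$, so $\mu$ is stable in $J$. Thus $W=\mu\cup W'$ is stable. Let $M'$ be obtained from $M$ by replacing $Q$ with $W$, and let $\pi(M,\cdot)$ be its distribution. Put $\varepsilon=1$ if $Q$ contains all $k$-subsets of some $(k+2)$-set, and $\varepsilon=0$ otherwise.

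\begin{Lemma}\label{lem:gain}
There is a constant $c_1>0$ such that, for all $M'$,
\[
\pi(M,M')\le\exp\bigl(-c_1(|Q|/n+\gamma\ln n+\varepsilon n\ln n)\bigr).
\]
\end{Lemma}

\begin{proof}
It suffices to treat the three terms separately. In each choice in (1) and (2) the alternatives are pairwise adjacent, so $W$ determines all the choices. Hence $\pi(M,M')\le(20/n)^\gamma$. Also $\pi(M,M')\le2^{-|\mu|}/i(Q')$, where $i(Q')$ is the number of stable subfamilies of $Q'$.

Neither end of a marked edge is heavy, so both have excess at most $3$. A marked edge is therefore adjacent to at most $3n$ non-bases, and $|Q'|\ge|Q|-4n|\mu|$. Since $i(Q')\ge2^{|Q'|/n}$,
\[
-\log_2\pi(M,M')\ge|\mu|+\max\{0,|Q|/n-4|\mu|\}\ge|Q|/(4n).
\]

Now let $Q$ contain all $k$-subsets of a $(k+2)$-set $S$. If $|\mu|\ge n^2/100$, the factor $2^{-|\mu|}$ suffices, so assume otherwise. At most one marked edge lies in $S$, since any such edge ends at the closure of $S$. It excludes $2k+1$ subsets of $S$ from $Q'$. Every other marked edge excludes at most three. So at least $n^2/25$ subsets of $S$ lie in $Q'$, and each is adjacent to fewer than $2n$ of the others. With $t=\lfloor n/100\rfloor$, choosing $t$ of them greedily gives $i(Q')\ge(n^2/50)^t/t!\ge n^t$.
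\end{proof}

\subsection{Recovering the matroid}
We describe a deterministic procedure that is given $M'$ and $X_0$, and may ask about the list. It keeps a set of \emph{known} nodes, initially empty. The \emph{core} consists of $X_0$ and all sets covered by known nodes. A $k$-set is \emph{certified} if it is in the core or is a non-basis of $M'$. The procedure repeats the following steps as long as possible, breaking ties in a fixed order and giving priority to queries.

\smallskip
\noindent\emph{Query.} Take a $k$-set $Z$ within distance $7$ of the core that has not been queried. The answer is the set of listed nodes that cover $Z$ and have not been reported before. These become known.

\smallskip
\noindent\emph{Deduction.} Take a certified set $X$ within distance $6$ of the core that contains no known extreme circuit, lies in no known hyperplane, and satisfies $|C\setminus X|=1$ for some known circuit $C$. The union $S$ of $X$ and all such circuits $C$ becomes a known hyperplane. The dual rule, which produces a circuit, is also allowed.

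\begin{Lemma}\label{lem:decode}
If $\pi(M,M')>0$, the procedure stops with core equal to $Q$. In particular, $M'$, $X_0$, and the answers determine $M$.
\end{Lemma}

\begin{proof}
We first show by induction that known nodes are nodes of $\Gamma$. Consider a deduction. The set $X$ is dependent in $M$, and its closure contains $S$. So every hyperplane containing $X$ is a neighbor of a known circuit, and $X\in Q$.

No query is pending, so every listed node covering $X$ or an adjacent set is known. Thus $X$ contains no extreme circuit and lies in no listed hyperplane. By (L2) it has rank $k-1$, and its closure $H$ is hard or soft. If $q(H)=1$, then $S=H$. Otherwise, for each $f\in H\setminus X$, the set $X+f$ contains an extreme circuit through $f$. This circuit covers a set adjacent to $X$, so it is known. Again $S=H$.

Each deduction adds a new node, so the procedure stops. We claim that the known nodes then meet every edge of $\Gamma$. This suffices, because each member of $Q$ is covered by a circuit and a hyperplane, and these are neighbors.

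Suppose the claim fails. Some node is known and $\Gamma$ is connected, so there is a path $u,v,w$ with $u$ known and $v,w$ unknown. Then $\Gamma$ is not a single edge, so no leaf is known. The node $v$ covers a set in the core, so it is not listed. It is therefore hard or soft.

If all neighbors of $v$ were extreme, they would all be listed, and every queried set covered by $v$ would lie in the core. The sets covered by $v$ are connected in $J$, so all of them would be queried, and $w$ would be known. Hence $v$ has a non-extreme neighbor, and $q(v)\le3$.

Let $z$ be $v$, or a hard or soft neighbor of $v$. Then $q(z)\le3$, so the sets covered by $z$ are within distance $6$ of the core. In particular, all listed neighbors of $z$ are known. We also have the following.
\begin{itemize}
\item[$(*)$] Suppose a certified edge $X$ joins $z$ to a non-extreme node $y$. If $z$ is soft, or has a known neighbor other than $y$, then $z$ is known.
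\end{itemize}
To see this, let $z$ be a hyperplane. The only circuit in $X$ is $y$. If $z$ is soft, let $C$ be an extreme circuit in $X+f$, where $f\in z\setminus X$. If $z$ is hard, let $C$ be a known neighbor other than $y$. In both cases $C$ is known and $|C\setminus X|=1$. As no deduction is possible, $X$ lies in a known hyperplane, which must be $z$.

By $(*)$, the node $z$ is known in each of the following cases:
\begin{enumerate}
\item[(i)] $z$ is hard and not rich, by (L3);
\item[(ii)] $z$ is rich and has a known neighbor, using its marked edge;
\item[(iii)] $z$ is soft and marked, using its marked edge.
\end{enumerate}

So $v$ is soft and unmarked. By duality, assume it is a hyperplane. The circuit $w$ is unknown, hence not heavy, so $|w|\ge k-3$. Enlarge an edge joining $v$ to $w$ to a $(k+1)$-subset $B$ of $v$, and let $C\subseteq B$ be an extreme circuit. For $a\in C$, the set $B-a$ is an edge joining $v$ to a circuit $y_a\ne C$. Since $B$ has nullity two, $C\cup y_a$ contains every circuit in $B$, including $w$. Thus $|y_a|\ge k-3-n/10$, and $y_a$ is not extreme.

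By $(*)$ applied to $v$, each $y_a$ is unknown, and hence not heavy. By (i) and (iii), it is rich, an unmarked soft node, or a leaf. In the last case it is also unmarked, because $v$ is. The edges $B-a$ are pairwise adjacent and step (2) has ended, so $y_a$ is rich for all but at most one $a\in C$.

A rich circuit lies in at most two of the sets $B-a$. Hence $v$ has at least $(m-1)/2\ge m/3$ rich neighbors. By (L4) and (ii), some rich neighbor of $v$ is known. Now $(*)$ shows that $v$ is known, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:replace}]
Fix $M'$. For a queried set $Z$, there are at most $2n^q$ candidates for a node of excess $q$ covering $Z$. Give such a candidate the mass $n^{-20(q+1)}$, and give a set of candidates the product of their masses. The total mass of all possible answers to one query is at most
\[
\exp\Bigl(\sum_{q\ge0}2n^{q-20(q+1)}\Bigr)\le\exp(n^{-19}).
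\]

Answer each query at random, with probability proportional to mass. For a matroid $M$ with $\pi(M,M')>0$, the procedure makes at most $n^{14}|Q|$ queries and each listed node is reported at most once. So the random answers agree with those for $M$ with probability at least $e^{-|Q|/n^5}n^{-20\kappa}$. By Lemma~\ref{lem:decode}, these events are disjoint for distinct $M$. Hence
\[
\sum_{M\,:\,\pi(M,M')>0}e^{-|Q|/n^5}n^{-20\kappa}\le1.
\]
By~\eqref{eq:cost} and Lemma~\ref{lem:gain}, for large $n$ we have
\[
\pi(M,M')\le n^{80-c_1\varepsilon n}\,e^{-|Q|/n^5}n^{-20\kappa}.
\]
Summing over $M$ proves both assertions.
\end{proof}

\subsection{Well spread non-bases}
Put $\ell=\lceil\sqrt n\rceil$, $r=200\ell$, and $b=\lfloor n/10\rfloor$. Let $R$ be the family of sets obtained from $[k]$ by exchanging $r$ elements of $\{k-b+1,\dots,k\}$ for $r$ elements of $\{k+1,\dots,k+b\}$. Call a $k$-set \emph{good} if it contains $[\ell]$, is contained in $[n-\ell]$, and is equal or adjacent to a member of $R$. A matroid is \emph{well spread} if it has a good non-basis after every relabeling of its ground set.

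The proof of (b) below plants circuit-hyperplanes after removing the non-bases that obstruct them. A switching of this kind is used for sparse paving matroids in~\cite{PP19}.

\begin{Corollary}\label{cor:typical}
The following hold uniformly in $k$.
\begin{enumerate}
\item[(a)] All but $o(|\cG|)$ members of $\cG$ have $s(M)\le2$.
\item[(b)] All but at most $2^{-n^2}|\cG|$ members of $\cG$ are well spread.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) If $s(M)\ge3$, then some hyperplane has at least $k+2$ elements. Sum the second bound of Proposition~\ref{prop:replace} over $M'$ and $X_0$. This shows that there are at most $2^nn^{-cn}|\cG|$ such matroids.

(b) For a set $T$ of size $k\pm1$, the $k$-sets comparable to $T$ form a clique in $J$ of size at most $n$. We \emph{clear} $T$ as follows. If the clique has no non-basis, do nothing. Otherwise apply Proposition~\ref{prop:replace} to its first non-basis. At most one non-basis of the clique survives, and it is isolated; make it a basis. Clearing only removes non-bases. The transition probabilities into any fixed matroid sum to at most $1+n(n+1)n^{80}\le n^{83}$.

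Let $\mathcal B\subseteq\cG$ consist of the matroids with no good non-basis. We have $|R|\ge(b/r)^{2r}\ge n^{180\ell}$, so $R$ has a stable subfamily $R_0$ with $|R_0|\ge n^{180\ell-1}$. Put $t=n^2$.

Take $M\in\mathcal B$ and a $t$-element subfamily $\mathcal T\subseteq R_0$. For each $X\in\mathcal T$, clear the sets $X-i$ for $i\le\ell$ and $X+i$ for $i>n-\ell$. Afterwards no non-basis is equal or adjacent to a member of $\mathcal T$, since every such set is good or lies in a cleared clique. Now add the members of $\mathcal T$ as non-bases. The result lies in $\cG$, and $\mathcal T$ is its family of non-bases in $R_0$. Summing the transition probabilities over all pairs $(M,\mathcal T)$ and all results gives
\[
|\mathcal B|\binom{|R_0|}{t}\le n^{166\ell t}|\cG|.
\]
The binomial coefficient is at least $n^{(180\ell-3)t}$. So $|\mathcal B|\le n^{-n^2}|\cG|$, and a union bound over the $n!$ relabelings finishes the proof.
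\end{proof}

\section{Asymptotic resurgence of almost all matroids}\label{sec:typical}

In this section we turn the properties in Corollary~\ref{cor:typical} into estimates for $\rh(I(M))$. The point is that, in a well spread matroid, an optimal vector for a maximizing contraction must be nearly constant.

\begin{Proposition}\label{prop:spread}
Let $M$ be a well spread matroid of rank $k$ on $[n]$, where $n$ is large and $2n/5\le k\le3n/5$.
\begin{enumerate}
\item[(a)] We have $\rh(I(M))\le k(n-k)/n$.
\item[(b)] If $s(M)\le2$ and $k\le n/2+\sqrt n$, then $\rh(I(M))-k/\ah(I(M))=O(n^{-1/2})$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $d=n-k$. Choose an independent set $U$ with $\varphi(U)=\rh(I(M))$, and put $j=|U|$. Let $a$ be optimal for $M/U$, with total weight $A$. Every $(d+1)$-set contains a cocircuit, so averaging gives $A\ge(n-j)/(d+1)$. If $j\ge8$, then
\[
\varphi(U)\le(d+1)\frac{k-j}{n-j}\le\frac{k(d+1)}n-\frac{jd^2}{n^2}<\frac{k(d-1)}n.
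\]
This proves (a) in that case. Under the hypotheses of (b), it contradicts~\eqref{eq:const} and the GHV lower bound. So we may assume $j\le7$.

Relabel so that $U=[j]$ and $a_{j+1}\ge\dots\ge a_n$. Put
\[
\tau=a_{k+1},\qquad\sigma=\sum_{i>k}a_i,\qquad\Delta=\sum_{i>j}|a_i-\tau|.
\]
By monotonicity, $|a_i-\tau|\le\Delta/\min\{i-j,\,n+1-i\}$ for all $i>j$.

Let $X$ be a good non-basis. Its complement avoids $U$ and contains a cocircuit, so it has weight at least $1$. This complement arises from $\{k+1,\dots,n\}$ by $r$ exchanges of elements with $|a_i-\tau|\le4\Delta/n$, and at most one exchange of elements with $|a_i-\tau|\le2\Delta/\ell$. Therefore
\begin{equation}\label{eq:sigma}
\sigma\ge1-\eta\Delta,\qquad\text{where }\eta=\frac{8r}n+\frac4\ell=O(n^{-1/2}).
\end{equation}
On the other hand,
\[
dA-(n-j)\sigma=d\sum_{j<i\le k}(a_i-\tau)+(k-j)\sum_{i>k}(\tau-a_i)\ge\frac{n\Delta}3.
\]
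So $dA/(n-j)\ge\sigma+\Delta/3\ge1+\Delta/4$, and
\begin{equation}\label{eq:Delta}
\varphi(U)=\frac{k-j}A\le\frac{(k-j)d}{(n-j)(1+\Delta/4)}\le\frac{kd}{n(1+\Delta/4)}.
\end{equation}
This proves (a).

Under the hypotheses of (b), we have $\varphi(U)\ge k(d-1)/n$ by~\eqref{eq:const}. Then~\eqref{eq:Delta} gives $\Delta\le4/(d-1)$, and~\eqref{eq:sigma} gives $\sigma\ge1-O(n^{-3/2})$. Since $A\ge1$, we also have
\[
\tau\le\frac{A+\Delta}{n-j}\le\frac An\bigl(1+O(1/n)\bigr).
\]

Extend $a$ to $[n]$ by $a_i=2\tau$ for $i\in U$. A cocircuit avoiding $U$ has weight at least $1$. A cocircuit meeting $U$ has at least $d-1$ elements, so its weight is at least $2\tau+a_{k+3}+\dots+a_n\ge\sigma$. Thus $a/\min\{1,\sigma\}$ is feasible for $M$, and
\[
\ah(I(M))\le A\Bigl(1+\frac{2j}n+O(n^{-3/2})\Bigr).
\]
Since $k\le n/2+\sqrt n$, we have $k/(k-j)\ge1+j/k\ge1+2j/n-O(n^{-3/2})$. Hence
\[
\frac{k}{\ah(I(M))}\ge\varphi(U)\bigl(1-O(n^{-3/2})\bigr).
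\]
As $\varphi(U)\le n/4$ by (a), this proves (b).
\end{proof}

\begin{Theorem}\label{thm:typical}
There is a constant $C$ such that asymptotically almost every matroid $M$ on $[n]$ satisfies
\[
\frac n4-1<\frac{\alpha(I(M))}{\ah(I(M))}\le\rh(I(M))\le\frac n4
\qquad\text{and}\qquad
\rh(I(M))-\frac{\alpha(I(M))}{\ah(I(M))}\le\frac{C}{\sqrt n}.
\]
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:PP} to $M$ and $M^*$. Asymptotically almost every $M$ has rank $k$ with $|k-n/2|\le0.6\sqrt n$, and lies in the first class $\cG$ of Section~\ref{sec:nonbases}. By Corollary~\ref{cor:typical}, we may also assume that $M$ is well spread and $s(M)\le2$. Proposition~\ref{prop:spread} gives both upper bounds. Finally, by~\eqref{eq:const},
\[
\frac{k}{\ah(I(M))}\ge\frac{k(n-k-1)}n=\frac n4-\frac{(k-n/2)^2}n-\frac kn>\frac n4-1.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:sparse}
Asymptotically almost every sparse paving matroid $M$ on $n$ elements, labeled or unlabeled, satisfies $\rh(I(M))=k/\ah(I(M))=k(n-k)/n$, where $k$ is its rank. Hence \cite[Conjecture~5.16]{DFK} holds if asymptotically almost every matroid is paving.
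\end{Theorem}

\begin{proof}
There are at least $2^{\binom n{\lfloor n/2\rfloor}/n}$ sparse paving matroids on $[n]$. At most $(n+1)2^{\binom n{\lfloor2n/5\rfloor}}$ of them have rank outside $[2n/5,3n/5]$. So by Corollary~\ref{cor:typical}(b), for large $n$ all but a proportion $2^{1-n^2}$ have rank in this interval and are well spread. For these, \eqref{eq:const} and Proposition~\ref{prop:spread}(a) give
\[
\frac{k(n-k)}n\le\frac k{\ah(I(M))}\le\rh(I(M))\le\frac{k(n-k)}n.
\]
An isomorphism class has at most $n!$ members, so the proportion of exceptional classes is at most $n!\,2^{1-n^2}$, which tends to $0$. If almost every matroid is paving, then by duality almost every matroid is sparse paving. This gives the last assertion.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\begin{Remark}
By Villarreal's duality theorem~\cite{Vil}, the Stanley--Reisner ideal of $M$ satisfies $\rh(I_{\Delta(M)})=\rh(I(M^*))$; see~\cite[Proposition~2.6]{DFK}. Suppose that the smallest circuit of $M$ has $g\le k$ elements. Then Theorem~\ref{thm:main} gives $\rh(I_{\Delta(M)})=(n-k)/\ah(I(M^*))$ whenever $k\ge(k+1-g)(n-k)$. Also, $n/4-1<\rh(I_{\Delta(M)})\le n/4$ for asymptotically almost every matroid on $[n]$.
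\end{Remark}

\begin{Remark}
Two gaps separate Theorem~\ref{thm:typical} from~\cite[Conjecture~5.16]{DFK}. First, our argument does not exclude hyperplanes with $k+1$ elements, and these are the only source of the error term. Second, the conjecture counts isomorphism classes, whereas Theorem~\ref{thm:typical} counts labeled matroids. Neither gap is present in Theorem~\ref{thm:sparse}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BPP} N. Bansal, R. Pendavingh, and J. van der Pol, \emph{On the number of matroids}, Combinatorica 35 (2015), 253--277.

\bibitem{BH} C. Bocci and B. Harbourne, \emph{Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. 19 (2010), 399--417.

\bibitem{CEHH} S. Cooper, R. Embree, H. T. H\`a, and A. Hoefel, \emph{Symbolic powers of monomial ideals}, Proc. Edinb. Math. Soc. 60 (2017), 39--55.

\bibitem{DFK} M. DiPasquale, L. Fouli, and A. Kumar, \emph{Asymptotic resurgence of facet and Stanley--Reisner ideals of matroids}, arXiv:2607.20892.

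\bibitem{DFK2} M. DiPasquale, L. Fouli, and A. Kumar, \emph{Asymptotic resurgence of facet ideals of graphic matroids}, arXiv:2607.26294.

\bibitem{GS} R. L. Graham and N. J. A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory 26 (1980), 37--43.

\bibitem{GHV} E. Guardo, B. Harbourne, and A. Van Tuyl, \emph{Asymptotic resurgences for ideals of positive dimensional subschemes of projective space}, Adv. Math. 246 (2013), 114--127.

\bibitem{MNWW} D. Mayhew, M. Newman, D. Welsh, and G. Whittle, \emph{On the asymptotic proportion of connected matroids}, European J. Combin. 32 (2011), 882--890.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{PP15} R. Pendavingh and J. van der Pol, \emph{On the number of matroids compared to the number of sparse paving matroids}, Electron. J. Combin. 22 (2015), Paper 2.51.

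\bibitem{PP18} R. Pendavingh and J. van der Pol, \emph{On the number of bases of almost all matroids}, Combinatorica 38 (2018), 955--985; arXiv:1602.04763.

\bibitem{PP19} R. Pendavingh and J. van der Pol, \emph{Asymptotics of symmetry in matroids}, arXiv:1609.04975.

\bibitem{Vil} R. H. Villarreal, \emph{A duality theorem for the ic-resurgence of edge ideals}, European J. Combin. 109 (2023), 103656.

\end{thebibliography}

\appendix

\section{Sharpness of Theorem~\ref{thm:main}}\label{app:sharp}

A matroid of rank $k$ and defect $s$ has at least $k+s$ elements. The construction below starts from that size. For $(k,s,n)=(3,1,5)$ it gives~\cite[Example~B.1]{DFK}.

\begin{Theorem}\label{thm:sharp}
Let $s\ge1$, $k\ge3$, and $n\ge k+s$. Suppose that either $n\le(s+1)(k-1)$, or $k\ge s^2+2$ and $n<(s+1)k$. Then there is a matroid $M$ of rank $k$ on $n$ elements with $s(M)=s$ and $\rh(I(M))>k/\ah(I(M))$.
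\end{Theorem}

\begin{proof}
Put $h=k-1+s$, and write $n=th+i$ with $t\ge1$ and $1\le i\le h$. Put $p=\min\{i,s+1\}$ and $N=n-p$. Then $0\le N-th\le k-2$. We claim that
\begin{equation}\label{eq:N}
N<(s+1)(k-1).
\end{equation}
This is clear if $n\le(s+1)(k-1)$ or if $p=s+1$. In the remaining case, $k\ge s^2+2$ and $N=th<(s+1)k\le(s+1)h$. So $t\le s$, and $N\le s(k-1)+s^2<(s+1)(k-1)$.

Take an $N$-element set $V$ with disjoint $h$-subsets $H_1,\dots,H_t$, and a new element $e$. Form the rank $k$ paving matroid on $V+e$ whose non-bases are the $k$-subsets of the sets $H_j$. Let $M$ be obtained by enlarging $\{e\}$ to a parallel class $P$ of size $p$. The hyperplanes of $M$ are
\begin{itemize}
\item the sets $H_j$;
\item the $(k-1)$-subsets of $V$ lying in no $H_j$;
\item the sets $P\cup Y$, where $Y$ is a $(k-2)$-subset of $V$.
\end{itemize}
Since $p+k-2\le h$, we have $s(M)=s$.

Let $a$ be optimal for $M$, with total weight $A$. Each $H_j$ has weight at most $A-1$, so the average weight of an element of $\bigcup_jH_j$ is at most $(A-1)/h$. This union has at least $N-k+2$ elements, and its $N-k+2$ lightest elements form a cocircuit. Hence $1\le(N-k+2)(A-1)/h$, that is,
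\[
\ah(I(M))\ge\frac{N+s+1}{N-k+2}.
\]
Apart from loops, $M/e$ is uniform of rank $k-1$ on $V$. So $\ah(I(M/e))=N/(N-k+2)$. By Theorem~\ref{thm:DFK} and~\eqref{eq:N},
\[
\rh(I(M))\ge\frac{(k-1)(N-k+2)}N>\frac{k(N-k+2)}{N+s+1}\ge\frac k{\ah(I(M))}.\qedhere
\]
\end{proof}

\end{document}
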